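\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\hZ}{\hat Z}
\newcommand{\hA}{\hat A}
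\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gld}{gldim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{On the regular prime factors of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra. We determine all prime ideals $I$ for which $U(\g)/I$ is Auslander regular and Cohen--Macaulay. The center of the factor may have any dimension, and its spectrum may contain singular central characters. The answer is given by a smooth Weyl group invariant subvariety of $\h^*$ and a set of roots satisfying an explicit condition along it. We also show, for an arbitrary ideal $I$, that if $U(\g)/I$ has finite global dimension then the central elements of $I$ cut out a normal subscheme of $\h^*$.
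\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Regular factor rings}
Let $\g$ be a complex semisimple Lie algebra, with Cartan subalgebra $\h$ and Weyl group $W$. Let $U$ be its enveloping algebra and $Z=\C[\h^*]^W$ the center of $U$.

We call a Noetherian algebra $A$ {\bf regular} if it is Auslander regular and Cohen--Macaulay. This means that $\gld A<\infty$, and that every nonzero finitely generated left or right module $M$ satisfies
\[
\min\{i:\Ext^i_A(M,A)\ne0\}=\GK A-\GK M,\qquad \GK\Ext^i_A(M,A)\le\GK A-i .
\]
The algebra $U$ is regular. For a polynomial ring, the regular prime factors are described by the Jacobian criterion.

\begin{Question}\label{q}
Which prime factor rings of $U$ are regular?
\end{Question}

Earlier work concerns factors with a fixed central character. Stafford \cite{Sta} determined the global dimensions of the primitive factors of $U(\mathfrak{sl}_2)$. For general $\g$, a minimal primitive factor has finite global dimension if its central character is regular, by Hodges and Smith \cite{HS}, and infinite global dimension otherwise, by Joseph and Stafford \cite{JS}. Larger ideals are more delicate: the subcategories of category $\cO$ attached to Kazhdan--Lusztig cells can have infinite global dimension \cite{MS}, \cite[Prop.~16]{CM}.

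In this paper we answer Question \ref{q} for all $\g$ and all prime ideals. Our main concern is with factors whose center has positive dimension, for which we know of no earlier criterion. These cannot be treated one central character at a time, since $U$ itself is regular and some of its central reductions are not.

\subsection{The classification}
Let $Y\subset\h^*$ be an irreducible closed subvariety. Let $\Phi_Y$ be the set of roots $\al$ such that $\al^\vee$ is a constant integer on $Y$. We say that $Y$ is {\bf dominant} if this integer is positive for every positive $\al\in\Phi_Y$. In that case, let $J$ be a set of simple roots of $\Phi_Y$. Let $y$ be the generic point of $Y$, and let $M(y)$ be the Verma module of highest weight $y-\rho$ over an algebraic closure of $\C(Y)$. Then
\[
I(Y,J)=\Ann_U\Big(M(y)\Big/\sum_{\al\in J}M(s_\al y)\Big)
\]
is a prime ideal of $U$. Our main result is the following.

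\begin{Theorem}\label{main}
Let $I$ be a prime ideal of $U$. Then $U/I$ is regular if and only if $I=I(Y,J)$, where:
\begin{enumerate}
\item[(a)] the variety $WY\subset\h^*$ is smooth;
\item[(b)] every element of $W$ which preserves $Y$ preserves $J$;
\item[(c)] there is no $\la\in Y$, $\al\in J$ and root $\beta\ne\al$ such that $\langle\la,\beta^\vee\rangle\in\Z_{>0}$ and $\langle\la,s_\al\beta^\vee\rangle\in\Z_{<0}$.
\end{enumerate}
\end{Theorem}

The smoothness in (a) is measured in $\h^*$, and is stronger than smoothness of the center of $U/I$. Condition (c) says that the roots in $J$ remain simple at the points of $Y$ where the integral root system grows. When $Y$ is a point, all three conditions hold.

\subsection{Finite global dimension}
Much of Theorem \ref{main} uses only the finiteness of the global dimension. For any ideal $I$, let $X_I$ be the subscheme of $\h^*$ defined by the polynomials in $I\cap Z$.

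\begin{Theorem}\label{second}
Let $I$ be a proper ideal of $U$ such that $\gld U/I<\infty$.
\begin{enumerate}
\item The scheme $X_I$ is normal.
\item If $I$ is prime, then $I=I(Y,J)$ for a pair satisfying {\rm(b)}.
\item If this pair satisfies {\rm(c)}, then it satisfies {\rm(a)}, and $U/I$ is regular.
\end{enumerate}
\end{Theorem}

Section \ref{s:ex} gives several classes of primes for which (c) is automatic. For instance, if $\p$ is a prime ideal of $Z$, then $U/U\p$ has finite global dimension exactly when $\p$ defines a smooth subscheme of $\h^*$. We do not know whether finite global dimension alone always implies (c).

\subsection{Outline of the proof}
In Section \ref{s:trace} we prove normality. The trace on a translation bimodule is a perfect pairing on a completed local ring of $X_I$. Finite global dimension extends this trace to the normalization, which therefore cannot be larger.

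Section \ref{s:point} identifies the generic fiber of $U/I$ over its center, by showing that an Euler form is positive definite. In Section \ref{s:fam} we assume (c) and compare $U/I$ with a flat family at a regular central character. This shows that finite global dimension, regularity and (a) are equivalent. In Section \ref{s:c} we deduce (c) from regularity. We reduce to the case where $Y$ is a curve, where duality acts on certain classes in a Grothendieck group both by $1$ and by $-1$.

\section{Background}

\subsection{Notation}
Let $\Phi\supset\Phi^+$ be the roots and positive roots, $\Lambda$ the weight lattice, $r$ the rank, and $G$ the simply connected group. The letter $V$ always denotes a finite-dimensional $\g$-module. We write $M(\la)$ for the Verma module of highest weight $\la-\rho$, so that $z\in Z$ acts on it by $z(\la)$. Its simple quotient is $L(\la)$, with projective cover $P(\la)$ in $\cO$.

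Let $\Phi_\la$ be the integral root system of $\la$, with simple roots $\Pi_\la\subset\Phi^+$ and Weyl group $W_\la$. We identify simple roots with their reflections when convenient. The stabilizer $W^0$ of $\la$ is the Weyl group of $\Phi^0=\{\al:\langle\la,\al^\vee\rangle=0\}$. We call $\la$ dominant if no positive coroot takes a negative integer value on it. For $J\subset\Pi_\la$ we have a root system $\Phi_J$ and a group $W_J$, and we set $n_J=|\Phi_J^+|$.

For a $Z$-algebra $S$, put $U_S=U\otimes_ZS$. Let $B_\la$ be the quotient of $U$ by the central character of $\la$. We use Kostant's theorem that $\Hom_\g(V,U)$ is free of finite rank over $Z$, and Duflo's theorem that $B_\la$ acts faithfully on $M(\la)$. The Chevalley anti-involution fixes $Z$ pointwise. It preserves each primitive ideal, and hence each semiprime ideal. Homological invariants of algebras refer to right modules unless we say otherwise.

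\subsection{Harish-Chandra bimodules}
Let $A$ be a quotient of $U$, or of $U_{\hZ}$ for a completion $\hZ$ of $Z$ at a maximal ideal. Let $\cH(A)$ be the category of finitely generated $G$-equivariant right $A$-modules. Its objects are bimodules, with $\xi x=\operatorname{ad}(\xi)x+x\xi$ for $\xi\in\g$.

The projective objects are the summands of the modules $V\otimes A$. It follows that $\Ext_{\cH(A)}=\Ext_A^G$, and that these groups are finitely generated over $Z$ or $\hZ$. In particular, projective dimension in $\cH(A)$ equals projective dimension over $A$. A simple object is killed on the right by a maximal ideal of $Z$, and any object with this property has finite length.

\begin{Lemma}\label{transfer}
If the simple objects of $\cH(A)$ have projective dimension at most $d$, then $\gld A\le d+\dim\g$.
\end{Lemma}

\begin{proof}
We first show that every object $X$ has projective dimension at most $d$, by induction on the dimension of its support over the center. We may assume that $X$ is torsion-free over the quotient of the center by a non-maximal prime $\p$. For a maximal ideal $\m\supset\p$, choose $z\in\m\setminus\p$. By induction applied to $X/Xz$, the element $z$ acts surjectively on $\Ext^i_{\cH(A)}(X,X')$ for $i>d$. By Nakayama's lemma these groups vanish.

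Now let $M$ be any right $A$-module. The space $\tilde M=\C[G]\otimes M$ is an equivariant module, with $(fa)(g)=f(g)\operatorname{Ad}_g(a)$. It is a union of objects of $\cH(A)$, so it has flat dimension at most $d$. It is free over $\C[G]$, and its fiber at the identity is $M$. A projective resolution of that point over $\C[G]$ gives a resolution of $M$, of length $\dim\g$, by summands of sums of copies of $\tilde M$. Since $A$ is Noetherian, its weak and global dimensions agree.
\end{proof}

In particular, if $U/I$ has finite global dimension, then so does $(U/I)\otimes_Z\hZ$.

\begin{Lemma}\label{omega}
Let $A=U/I$ be semiprime of finite global dimension. Then $A$ is regular if and only if $\Ext^i_U(A,U)$ vanishes except in one degree $c$, where it is an invertible $A$-bimodule $\omega$.
\end{Lemma}

\begin{proof}
Put $c=\dim\g-\GK A$, which is the first degree in which $\Ext^i_U(A,U)\neq0$. If the condition holds, then
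\begin{equation}\label{change}
\Ext_U^{i+c}(M,U)\cong\Ext^i_A(M,\omega)\cong\omega\otimes_A\Ext^i_A(M,A).
\end{equation}
So $A$ inherits regularity from $U$. For left modules, apply the anti-involution.

Conversely, by \cite{YZ,Ye} there is a dualizing complex $\Omega$ of $A$-bimodules such that $\RHom_A(-,\Omega)=\RHom_U(-,U)[c]$ on both sides. Suppose that $A$ is regular. Then both dualities $\DD_1=\RHom_A(-,A)$ and $\DD_2=\RHom_A(-,\Omega)$ send a module to a complex with $\GK H^i\le\GK A-i$ for all $i$. Both send any such complex into $D^{\ge0}$. So the inverse equivalences $\DD_2\DD_1=\Omega\otimes^L_A-$ and $\DD_1\DD_2$ both preserve $D^{\ge0}$. They are therefore $t$-exact, and $\Omega$ is an invertible bimodule.
\end{proof}

\subsection{Recollection on category $\cO$}\label{s:O}
Let $\la$ be dominant. We need the following results of Bernstein and Gelfand \cite{BG}; see also \cite[Kap.~6]{Ja}. The functor $\sF=-\otimes_UM(\la)$ goes from $\cH(B_\la)$ to the category of modules in $\cO$ with weights in $\la+\Lambda$. It has an exact right adjoint $\sL$, and both functors commute with $V\otimes-$.

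\begin{enumerate}
\item[(B1)] If $\la$ is regular, then $\sF$ is an equivalence. Thus $I\mapsto IM(\la)$ is a bijection from ideals of $B_\la$ to submodules of $M(\la)$.
\item[(B2)] The functor $\sF$ matches the indecomposable projectives of $\cH(B_\la)$ with the $P(\kappa)$ for $\kappa$ antidominant with respect to $\Phi^0$. Their simple quotients are the $\sL L(\kappa)$.
\item[(B3)] Tensoring with a projective object commutes with the action $w[M(\kappa)]=[M(w\kappa)]$ of $W$ on Grothendieck groups. The classes $[P(\kappa)]$ in (B2) span the $W^0$-invariants over $\Q$.
\end{enumerate}

Now suppose that $\la$ is also regular. Let $\cO_\la$ be the block of $M(\la)$, and write $M_w,L_w,P_w$ for $M(w\la),L(w\la),P(w\la)$, with $w\in W_\la$. We identify $K_0(\cO_\la)$ with $\Z[W_\la]$ by $[M_w]=w$. For $s\in\Pi_\la$ let $\theta_s$ be the wall-crossing functor. A general reference is \cite{Hu}.

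\begin{enumerate}
\item[(O1)] The functor $\theta_s$ is exact and self-adjoint, commutes with duality, and acts on $K_0$ by right multiplication by $1+s$. We have $\theta_sM_e=P_s$. Every indecomposable projective endofunctor of $\cO_\la$ is a summand of a product of the $\theta_s$.
\item[(O2)] The block $\cO_\la$ is equivalent to the principal block of a semisimple Lie algebra $\g'$ with Weyl group $W_\la$, compatibly with the $M_w$ and the $\theta_s$ \cite{So}. It is the module category of a basic Koszul algebra $\Gamma$ \cite{BGS}, and the $\theta_s$ lift to graded modules \cite{Str}.
\item[(O3)] By Kazhdan--Lusztig theory, the coefficient of $w$ in $[L_x]$ is nonzero exactly when $w\ge x$. If $s,t\in\Pi_\la$ and $xs<x<xt<xts$, then $L_{xt}$ is a composition factor of $\theta_sL_x$.
\end{enumerate}

\subsection{Change of field}\label{s:field}
Every algebraically closed field $k$ below is abstractly isomorphic to $\C$, so all our results apply over $k$.

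Let $A=U/I$ be prime, and let $z_1,\dots,z_e\in Z$ be algebraically independent in $A$. Let $k$ be an algebraic closure of $\C(z_1,\dots,z_e)$, and put
\[
A^\flat=A\otimes_{\C[z_1,\dots,z_e]}k .
\]
This is a quotient of $U(\g\otimes k)$. It is obtained from $A$ by a central localization and a separable algebraic extension. So it is semiprime, it is torsion-free over its center, and $\gld A^\flat\le\gld A$. The algebra $U^\flat$ is the quotient of $U(\g\otimes k)$ by a central regular sequence. Hence the condition of Lemma \ref{omega} also passes from $A$ to $A^\flat$.

\section{Traces and normality}\label{s:trace}

\subsection{The translation bimodule}
Fix $\la$ such that $\re\la$ lies in the closed dominant chamber. Every $W$-orbit contains such a weight. Then $\mu=\la+\rho$ is regular and dominant. Let $R$ be the completed local ring of $\h^*$ at $\la$, with coordinate $y$, and let $\hZ=R^{W^0}$. Let $V$ be simple of highest weight $\rho$. Let $\cT$ be the summand of $V\otimes U_{\hZ}$ with generalized left central character that of $\mu$. Such completed translation bimodules are studied in \cite{BeGi}.

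\begin{Lemma}\label{T}
The ring $R$ acts on $\cT$ by bimodule maps. This action extends the right action of $\hZ$, and $z\in Z$ acts on the left as $z(y+\rho)$. The trace of this action on the projective right module $\cT$ is a map $\tau\colon R\to\hZ$, and the pairing $(f,g)\mapsto\tau(fg)$ is perfect.
\end{Lemma}

\begin{proof}
Let $\nu$ be a weight of $V$ with $\la+\nu=w\mu$. We have $|\nu|\le|\rho|$ and $(\re\la,\nu)\le(\re\la,\rho)$. Comparing the lengths of the real parts gives equality in both. So $\nu=u\rho$, where $u$ fixes $\re\la$. Since $\re\mu$ is regular, $u=w$, and thus $w\in W^0$. Hence the weights $\nu$ with $\la+\nu\in W\mu$ form the orbit $W^0\rho$.

For generic $y$, the module $V\otimes M(y)$ is a sum of Verma modules $M(y+\nu)$. So $Z\otimes\hZ$ acts on $V\otimes U_{\hZ}$ through its image in $\prod_\nu R$ under $z\otimes z'\mapsto(z(y+\nu)z'(y))_\nu$. The local factor of this image which acts on $\cT$ involves only $\nu\in W^0\rho$. It is determined by its component at $\rho$, and it is all of $R$ because $\mu$ is regular.

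Put $\delta=\prod_{\al>0}\al^\vee$. The trace of $z\in Z$ on $V\otimes U$ is the central element
\[
\sum_\nu\dim V_\nu\; z(y+\nu)\,\delta(y+\nu)/\delta(y).
\]
Indeed, for integral $y$ far from the walls this follows from Weyl's dimension formula for the summands of $V\otimes L(y)$, and such $y$ are dense. Therefore
\[
\tau(f)=\sum_{w\in W^0}w\big(f\,\delta(y+\rho)/\delta(y)\big).
\]
The ratio $\delta(y+\rho)/\delta(y)$ is a unit of $R$ divided by the Jacobian of $R$ over $\hZ$. So $\tau$ generates the $R$-module $\Hom_{\hZ}(R,\hZ)$.
\end{proof}

In what follows, $U_R$ is formed using the map $z\mapsto z(y+\rho)$. The bimodule $\cT$ is finitely generated and projective over $U_R$ on the left and over $U_{\hZ}$ on the right. Its dual $\cT^*=\Hom_{U_{\hZ}}(\cT,U_{\hZ})$ represents translation back to $\la$, and is also projective on both sides. Translating $M(\la)$ to $\mu$ and back gives $|W^0|$ copies of $M(\la)$. By (B2) and lifting of idempotents,
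\begin{equation}\label{onout}
\cT^*\otimes_{U_R}\cT\cong U_{\hZ}^{\oplus|W^0|}.
\end{equation}

\subsection{Normality}
We use Hattori--Stallings traces in the manner of Lenzing \cite{Le}. They were applied to factors of $U(\mathfrak{sl}_2)$ by Hodges \cite{Ho}.

\begin{Proposition}\label{normal}
Let $U_{\hZ}\to A$ be a homomorphism of $\hZ$-algebras making $A$ an object of $\cH(U_{\hZ})$. Suppose that $D=A^G$ is central and that the $G$-invariant projection $A\to D$ is a trace. If $\gld A<\infty$, then $S=R\otimes_{\hZ}D$ is normal.
\end{Proposition}

\begin{proof}
Using finite projective resolutions, we obtain a $D$-valued trace on the endomorphisms of any finitely generated right $A$-module. It is additive on exact sequences, so it vanishes on nilpotent endomorphisms.

The ring $S$ acts on $T=\cT\otimes A$. By Lemma \ref{T}, the trace $\tau$ of this action gives a perfect pairing $S\times S\to D$. A nilpotent element of $S$ pairs to zero with everything. Hence $S$ and $D$ are reduced.

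Let $K$ be the total ring of fractions of $D$, and let $\bar S\subset S\otimes_DK$ be the normalization of $S$. It is finite over $S$. Let $\bar T\subset T\otimes_DK$ be the $\bar S$-span of the image of $T$. This is a finitely generated $A$-module on which $\bar S$ acts, so its trace maps $\bar S$ into $D$. Since $\bar T\otimes K=T\otimes K$, this trace is the restriction of $\tau\otimes K$.

For $f\in\bar S$, the map $g\mapsto\tau(fg)$ therefore lies in $\Hom_D(S,D)$. So it equals $g\mapsto\tau(f'g)$ for some $f'\in S$. The pairing is nondegenerate over $K$, so $f=f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(1)]
For $A=(U/I)\otimes_Z\hZ$ we have $[A,A]=[\g,A]$, so the projection to $A^G$ is a trace. By Lemma \ref{transfer}, Proposition \ref{normal} applies. The ring $S$ is the completed local ring of $X_I$ at $\la$.
\end{proof}

\section{A regular central character}\label{s:point}

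In this section $\la$ is regular and dominant, $B=B_\la$ and $M=M_e$.

\subsection{Ideals and subcategories}
For a proper ideal $I\subset B$, let $\cC_I$ be the intersection of $\cO_\la$ with $\sF(\cH(B/I))$. It has enough projectives, and $M/IM$ is the largest quotient of $M$ which lies in it. In particular $\cC_I$ determines $I$.

For $N\in\cO_\la$, let $\langle N\rangle$ consist of the subquotients of direct sums of the modules $\theta_{s_1}\cdots\theta_{s_k}N$. The objects $V\otimes B/I$ generate $\cH(B/I)$, so $\cC_I=\langle M/IM\rangle$ by (O1).

\begin{Lemma}\label{CI}
\begin{enumerate}
\item The ideal $I$ is prime if and only if $\cC_I=\langle L\rangle$ with $L$ simple. If $I$ is semiprime, then $\cC_I=\langle N\rangle$ with $N$ semisimple.
\item We have $\gld\cC_I\le\gld B/I\le\gld\cC_I+\dim\g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $X$ has right annihilator $I$ and that $\sF X\in\cO_\la$. Let $V\subset X$ be a $G$-stable subspace which generates $X$ on the left. The canonical invariant element of $V^*\otimes X$ gives an embedding $B/I\to V^*\otimes X$. Hence $\cC_I=\langle\sF X\rangle$. The right annihilator of a simple bimodule is prime. Conversely, a prime $I$ is the right annihilator of a minimal nonzero ideal of $B/I$. Taking direct sums gives the semiprime case, and this proves (1).

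The category $\cC_I$ is a direct factor of $\cH(B/I)$, which gives the first inequality in (2). Every simple object of $\cH(B/I)$ is the translate of a simple $L\in\cO_\la$ \cite[7.9]{Hu}. By adjunction $L\in\cC_I$. Translation is exact and preserves the projectives of $\cH(B/I)$, so Lemma \ref{transfer} gives the second inequality.
\end{proof}

For $J\subset\Pi_\la$, set
\[
M_J(\la)=M\Big/\sum_{s\in J}M_s,\qquad I_J(\la)=\Ann_BM_J(\la).
\]
Under (O2), $M_J(\la)$ is the dominant parabolic Verma module for $\g'$, and $\langle M_J(\la)\rangle$ is the parabolic block $\cO^J$. Thus
\begin{equation}\label{char}
[M_J(\la)]=\sum_{w\in W_J}\sgn(w)\,w .
\end{equation}

We have $\theta_s(M/IM)=0$ if and only if $M_s\subset IM$. So $I_J(\la)$ is the smallest ideal $I$ for which translation to each wall in $J$ kills $B/I$. Translation functors depend only on the $W$-orbit of a pair of weights. Hence
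\begin{equation}\label{conj}
I_{wJ}(w\la)=I_J(\la)\quad\text{whenever $w\la$ is also dominant.}
\end{equation}
These ideals were studied by Gabber and Joseph \cite{GJ}.

\begin{Proposition}\label{para}
The algebra $A=B/I_J(\la)$ is prime, and its global dimension is bounded by a constant depending only on $\g$. The bimodule $\Ext^i_B(A,B)$ is isomorphic to $A$ for $i=2n_J$, and is zero otherwise.
\end{Proposition}

\begin{proof}
For $\g'$, the module $M_J$ is induced from a one-dimensional representation, so its annihilator is prime \cite{Co}. By Lemma \ref{CI}(1) for $\g'$, the category $\cO^J$ has the form $\langle L\rangle$. The same lemma for $\g$ shows that $A$ is prime. Parabolic blocks have finite global dimension, and only finitely many occur for a given $\g$. So Lemma \ref{CI}(2) gives the bound.

The functors $\Ext^i_B(A,-)\colon\cH(B)\to\cH(A)$ satisfy
\[
\Hom_G(V,\Ext^i_B(A,X))=\Ext^i_{\cH(B)}(V\otimes A,X).
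\]
So they vanish on injectives for $i>0$, and are the derived functors of the right adjoint to the inclusion $\cH(A)\subset\cH(B)$. On $\cO_\la$ this inclusion is $\cO^J\subset\cO_\la$. By Enright--Wallach duality \cite{EW} (see \cite[\S3.5]{BGS} for its geometric form), the derived right adjoint is the derived left adjoint shifted by $[-2n_J]$. Since $M$ is projective, the derived left adjoint sends it to $M_J(\la)=\sF(A)$.
\end{proof}

\subsection{Positivity of the Euler form}

\begin{Proposition}\label{pos}
If $I\subset B$ is semiprime and $\gld B/I<\infty$, then $I=I_J(\la)$ for some $J$.
\end{Proposition}

\begin{proof}
By Lemma \ref{CI}, the category $\cC=\cC_I$ has finite global dimension and equals $\langle N\rangle$ with $N$ semisimple. The modules $\theta_{s_1}\cdots\theta_{s_k}N$ are gradable and self-dual. So $\cC$ is stable under duality, and it is the module category of a graded quotient of $\Gamma$. The grading on this quotient gives its radical filtration.

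Let $Q_x$ be the indecomposable projectives of $\cC$, and define a matrix $C(v)$ by
\[
C_{xx'}(v)=\sum_i[\operatorname{rad}^iQ_{x'}/\operatorname{rad}^{i+1}Q_{x'}:L_x]\,v^i .
\]
Duality shows that $C(v)$ is symmetric, and $C(0)$ is the identity. As in \cite{Wi}, finite graded projective resolutions of the simples give an inverse of $C(v)$ over $\Z[v]$. So $\det C(v)=1$. Letting $v$ run from $0$ to $1$, we see that $C(1)$ is positive definite.

The Euler form $\langle\,,\rangle$ on $K_0(\cC)\subset\Z[W_\la]$ is thus symmetric, integral and positive definite. The $\theta_s$ are self-adjoint, so $W_\la$ acts by isometries. Write $a(w)$ for the coefficient of $w$ in $a\in K_0(\cC)$. Let $q$ be the class of $Q_e=M/IM$. Then $\langle q,a\rangle=[a:L_e]=a(e)$, and so
\[
\langle qw,a\rangle=a(w).
\]
In particular the $qw$ are unit vectors, and $q(w)=\langle qw,q\rangle$ is an integer. If $q(w)\ne0$, then $qw=\pm q$ by the Cauchy--Schwarz inequality. In that case $a(w)=\pm a(e)$ for all $a$.

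Put $J=\{s:L_s\notin\cC\}$. For $s\notin J$, take $a=[L_s]$. By (O3), $q(w)\neq0$ implies $w\not\ge s$. Hence $q$ is supported on $W_J$. For $s\in J$, the object $\theta_sQ_e\in\cC$ is a quotient of $P_s$, so it is zero. Thus $q(1+s)=0$ and $M_s\subset IM$. So $Q_e$ is a quotient of $M_J(\la)$, and by \eqref{char} the two have the same class. Therefore $I=I_J(\la)$.
\end{proof}

\section{Families}\label{s:fam}

\subsection{The generic fiber}
Let $Y$ be dominant, with generic point $y$ over $k=\overline{\C(Y)}$. The ideal $I(Y,J)$ is the preimage of $I_J(y)\subset B_y=U\otimes_Zk$, so it is prime. For $I=I(Y,J)$, the scheme $X_I$ is flat over the image of $Y$ in $\h^*/W$ and is generically reduced. So $X_I=WY$.

The Galois group of $k$ over $\C(WY/W)$ moves $y$ to the points $wy$ with $wY=Y$. By \eqref{conj}, condition (b) says that $I_J(y)$ is Galois stable. By descent, (b) is equivalent to
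\begin{equation}\label{fiber}
(U/I)\otimes_Zk=B_y/I_J(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}(2)]
By part (1), $X_I$ is reduced. So its generic points are regular weights, and we may choose a dominant component $Y$. Apply Section \ref{s:field} to a transcendence basis of the center of $U/I$. The algebra $(U/I)\otimes_Zk$ is a direct factor of $(U/I)^\flat$, so it is semiprime of finite global dimension. Proposition \ref{pos} gives \eqref{fiber} for some $J$. The prime ring $U/I$ embeds in this fiber, so $I=I(Y,J)$ and (b) holds.
\end{proof}

\subsection{The local picture}\label{s:local}
From now on $A=U/I(Y,J)$, where (b) holds and $WY$ is normal. Fix $\la\in Y$. By \eqref{conj}, we may apply an element of $W$ to $(Y,J,\la)$ and assume that $\re\la$ is dominant. We use the notation of Section \ref{s:trace}, and put
\[
\hA=A\otimes_Z\hZ,\qquad D=\hA^G,\qquad S=R\otimes_{\hZ}D,\qquad T=\cT\otimes\hA .
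\]
Then $S$ is a normal local domain and $\hA$ is torsion-free over $D$. We now let $y$ be the generic point of $\Spec S$, over an algebraic closure $k$ of its function field. It is a generic point of $Y$, so \eqref{fiber} still holds.

\begin{Lemma}\label{orth}
The group $W^0$ preserves $Y$, and $\Phi^0$ is orthogonal to $J$. Condition {\rm(c)} holds at $\la$ if and only if $J\subset\Pi_\la$.
\end{Lemma}

\begin{proof}
By normality, $Y$ is the only component of $WY$ through $\la$, so $W^0$ preserves it. Let $\beta\in\Phi^0$ and $\al\in J$. Since $\al^\vee$ is constant on $Y$, we have
\[
0=\langle y-s_\beta y,\al^\vee\rangle=\langle y,\beta^\vee\rangle\langle\beta,\al^\vee\rangle .
\]
As $y$ is regular, $\beta\perp\al$.

The root $\al$ fails to be simple in $\Phi_\la$ exactly when $s_\al$ makes some other positive root $\beta\in\Phi_\la$ negative. In that case neither $\beta$ nor $s_\al\beta$ is orthogonal to $\al$, so neither vanishes on $\la$.
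\end{proof}

We compare $\hA$ with a family at the regular weight $\mu$. Let $A'$ be the image of $U_R$ in $B_{y+\rho}/I_J(y+\rho)$. It is an $S$-algebra. Let $\m$ be the maximal ideal of $S$.

\begin{Lemma}\label{flat}
Suppose that $J\subset\Pi_\la$.
\begin{enumerate}
\item The algebra $A'$ is flat over $S$, and $A'/\m A'=B_\mu/I_J(\mu)$.
\item There is a bimodule isomorphism $T\cong A'\otimes_{U_R}\cT$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $M_S$ be the Verma module over $S$ with parameter $y+\rho$. The coroots in $J$ are constant on $\Spec S$. So the Shapovalov elements \cite[4.12]{Hu} give singular vectors in $M_S$, one for each $\al\in J$, which are nonzero modulo $\m$. Let $Q$ be the quotient by the submodule they generate. Its closed and generic fibers are $M_J(\mu)$ and $M_J(y+\rho)$. By \eqref{char} these have the same weight multiplicities. So the weight spaces of $Q$ are free over $S$, and $A'$ is the image of $U_R$ in $\End Q$.

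Since $\mu$ is dominant, $\Hom(M_S,V^*\otimes Q)$ is a weight space of a block component of $V^*\otimes Q$. So it is free over $S$, and its formation commutes with base change. The natural map
\[
\Hom_G(V,U_R)\to\Hom(M_S,V^*\otimes Q)
\]
is surjective modulo $\m$, by (B1) and the projectivity of $M(\mu)$. So it is surjective. Its image is $\Hom_G(V,A')$. This module is therefore free, and by (B1) its reduction is $\Hom_G(V,B_\mu/I_J(\mu))$. This proves (1).

Both sides of (2) are quotients of $S\otimes_R\cT$. They are projective over $\hA$ and $A'$ respectively, so both are torsion-free over $S$. It suffices to compare them after applying $-\otimes_Sk$. The weights $y$ and $y+\rho$ are regular and dominant, so translation sends $M(y)$ to $M(y+\rho)$ and $M_J(y)$ to $M_J(y+\rho)$. Using \eqref{fiber}, both sides correspond under (B1) to the quotient $M_J(y+\rho)$ of $M(y+\rho)$.
\end{proof}

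\subsection{Smoothness}

\begin{Proposition}\label{smooth}
Suppose that {\rm(c)} holds. If $\gld A<\infty$, then $WY$ is smooth. If $WY$ is smooth, then $A$ is regular.
\end{Proposition}

\begin{proof}
Suppose that $\gld A<\infty$, and let $F_\bullet$ be a minimal free resolution of $S/\m$. By Lemma \ref{flat}, $T$ is flat over $S$. So $F_\bullet\otimes_ST$ is a projective resolution of $T/\m T$ in $\cH(\hA)$. Let $L$ be a simple quotient of $T$. It is killed by $\m$, so $\Hom(F_\bullet\otimes_ST,L)$ has zero differential. Thus $\Ext^i(T/\m T,L)\neq0$ whenever $F_i\ne0$. It follows that $F_\bullet$ is finite, and $S$ is a regular local ring.

Conversely, suppose that $WY$ is smooth. Let $X$ be a simple object of $\cH(A)$, and choose $\la$ above its right central character. Then $X'=X\otimes\cT^*=\Hom_{\hA}(T,X)$ is a right $A'$-module killed by a power of $\m$. By Lemma \ref{flat}(1), its projective dimension is at most $\gld B_\mu/I_J(\mu)+\dim Y$.

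The functor $-\otimes_{A'}T$ is exact and sends projective $A'$-modules to projective $\hA$-modules. By \eqref{onout}, it sends $X'$ to $X^{\oplus|W^0|}$. So the same bound holds for $X$ over $\hA$. It then holds over $A$, since $\hA$ is flat over $A$. By Proposition \ref{para} the bound can be taken independent of $\la$. Lemma \ref{transfer} gives $\gld A<\infty$.

It remains to compute $\Ext_U(A,U)$. Write $U'=S\otimes_RU_R$. Resolve $A'$ by projective objects of $\cH(U')$, and apply $\Hom_{U'}(-,U')$. The isotypic components of the result are complexes of finite free $S$-modules. Modulo $\m$, the cohomology is $A'/\m A'$ in degree $2n_J$, by Lemma \ref{flat} and Proposition \ref{para}. So $\Ext^i_{U'}(A',U')$ vanishes for $i\ne2n_J$. For $i=2n_J$ it is an $S$-flat object of $\cH(A')$ which reduces to $A'/\m A'$. Lifting the invariant generator shows that it is isomorphic to $A'$.

The ring $S$ is the quotient of $R$ by a regular sequence. Hence $\Ext^i_{U_R}(A',U_R)$ is $A'$ in degree
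\begin{equation}\label{c}
c=2n_J+r-\dim Y
\end{equation}
and is zero otherwise. Now compute $\Ext^i_{U_{\hZ}}(T,U_{\hZ})$ using the two descriptions of $T$. This gives
\[
\Ext^i_{U_{\hZ}}(\hA,U_{\hZ})\otimes\cT^*\cong\cT^*\otimes\Ext^i_{U_R}(A',U_R).
\]
Tensor on the right with $\cT$, and apply \eqref{onout} and the Krull--Schmidt theorem. We find that $\Ext^i_{U_{\hZ}}(\hA,U_{\hZ})$ is $\hA$ for $i=c$ and zero otherwise. This holds at every $\la$. So $\Ext^i_U(A,U)$ vanishes for $i\neq c$, and $\Ext^c_U(A,U)$ is the tensor product of $A$ with an invertible module over its center. Lemma \ref{omega} shows that $A$ is regular.
\end{proof}

This proves Theorem \ref{second}(3) and the ``if'' direction of Theorem \ref{main}.

\section{The necessity of condition (c)}\label{s:c}

Let $A$ be a regular prime factor of $U$. By Theorem \ref{second}, $A=U/I(Y,J)$, where (b) holds and $WY$ is normal. To finish the proof of Theorem \ref{main}, we must prove (c). Suppose that it fails.

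\subsection{Reduction to a curve}
Let $\al,\beta$ violate (c) at some point of $Y$. The function $\beta^\vee$ is not constant on $Y$, because $\al$ is simple in $\Phi_Y$. Since $\al^\vee$ is constant, (c) fails along a whole level set of $\beta^\vee$, which is a divisor in $Y$. Choose a component of this divisor, and choose $z_1,\dots,z_e\in Z$ which restrict to a transcendence basis of its function field.

Replace $A$ by the algebra $A^\flat$ of Section \ref{s:field}, and let $\la$ be the generic point of the component. We continue to write $\C$ for the ground field. The algebra is now only semiprime, but its completion at $\la$ is as in Section \ref{s:local}, with the following properties:
\begin{itemize}
\item $S$ and $D$ are discrete valuation rings, and $\hA$ is torsion-free over $D$;
\item $\hA$ has finite global dimension and generic fiber \eqref{fiber};
\item $\Ext^i_{U_{\hZ}}(\hA,U_{\hZ})$ is an invertible bimodule $\omega$ in one degree $c$, and is zero otherwise;
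\item $\Phi^0\perp J$ and $J\not\subset\Pi_\la$.
\end{itemize}
Let $\varpi$ be a uniformizer of $D$, let $K$ be its fraction field, and put $A_0=\hA/\varpi\hA$. By Proposition \ref{para} at the generic point, $\omega\otimes K\cong\hA\otimes K$ and $c=2n_J+r-1$.

\begin{Lemma}\label{trivial}
There is a bimodule isomorphism $\omega\cong\hA$.
\end{Lemma}

\begin{proof}
View $\omega$ and its powers as fractional ideals in $\hA\otimes K$. They are indecomposable projective objects in the block of $\hA$.

Suppose first that $\la$ is regular. Then $\sF(\omega/\varpi\omega)$ is a quotient of some $P_w$, and is its largest quotient in $\sF(\cH(A_0))$. If $w\ne e$, choose $s$ with $ws<w$. Then $\theta_sP_w\cong P_w^{\oplus2}$, so $\theta_s$ doubles $\omega/\varpi\omega$. Tensoring on the right with $\omega^{-1}$ gives $\theta_sA_0\cong A_0^{\oplus2}$. This is impossible, because $\theta_sA_0$ corresponds to a quotient of $P_s$. So $w=e$ and $\omega\cong\hA$.

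Now suppose that $\la$ is singular. A block has finitely many indecomposable projectives, so $\omega$ has some finite order $m$. Write $\omega^m=\varpi^n\hA$, and suppose that $m>1$. Form the cyclic cover
\[
\tilde A=\bigoplus_{i=0}^{m-1}\omega^i\zeta^i\ \subset\ (\hA\otimes K)[\zeta]/(\zeta^m-\varpi^{-n}).
\]
It is strongly $\Z/m$-graded, so it has finite global dimension by Maschke's argument. It satisfies the other hypotheses of Proposition \ref{normal}, since $\hA\otimes K$ has central invariants and the projection onto them is a trace.

The ring $\tilde D=\tilde A^G$ is free of rank $m$ over $D$. A homogeneous element of degree $0<i<m$ is not a unit, since $\omega^i\not\cong\hA$. So it is nilpotent modulo $\varpi$, and $\tilde D/\varpi$ is local of dimension $m>1$. The ring $S/\varpi$ is local of dimension $|W^0|>1$. By Proposition \ref{normal}, $S\otimes_D\tilde D$ is a discrete valuation ring. But its quotient $(S/\varpi)\otimes_\C(\tilde D/\varpi)$ has embedding dimension at least $2$. This contradiction shows that $m=1$.
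\end{proof}

\subsection{Duality on the Grothendieck group}
The group $K_0(\cH(\hA))$ is free on the indecomposable projectives. These are the nonzero objects $\theta\otimes\hA$, where $\theta$ is an indecomposable projective of $\cH(U_{\hZ})$.

For any projective $\theta$, write $\theta M(\kappa)=\theta\otimes_{U_{\hZ}}M(\kappa)$. Over $R$, the module $\theta M(y)$ has free weight spaces. So if $[\theta M(\la)]=\sum_\nu n_\nu[M(\la+\nu)]$, then the same formula holds with $\la$ replaced by any point of $\Spec R$. By (B2), the numbers $n_\nu$ determine $\theta$.

\begin{Lemma}\label{zero}
Every simple object of $\cH(\hA)$ has class zero in $K_0(\cH(\hA))$.
\end{Lemma}

\begin{proof}
Let $A_1$ be one of $U_{\hZ}$, $B_\la$ and $\hA$. Let $\DD_{A_1}$ be the functor $\RHom_{A_1}(-,A_1)$, followed by the Chevalley anti-involution to exchange the two sides. It is a duality on $D^b(\cH(A_1))$, and it preserves both central characters.

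At the geometric generic point of $\Spec R$, the category of Harish-Chandra bimodules is semisimple. Its simple objects correspond to the $M(y+\nu)$, and are distinguished by their left central characters. So $\DD_{U_{\hZ}}$ preserves the numbers $n_\nu$, and hence fixes every projective $\theta$. Consequently $\DD_{\hA}$ and $\DD_{B_\la}$ fix all projectives.

It follows that $\DD_{\hA}$ is the identity on $K_0(\cH(\hA))$. Also $\DD_{B_\la}$ is the identity on $K_0(\cH(B_\la))$, because the projectives span this group over $\Q$. Indeed, by (B2) the Cartan matrix of each block is a principal submatrix of a positive definite Cartan matrix of $\cO$.

Let $X\in\cH(\hA)$ be simple, so that $X\in\cH(B_\la)$. By Lemma \ref{trivial} and change of rings as in \eqref{change},
\[
H^i(\DD_{\hA}X)\cong H^{i+c}(\DD_{U_{\hZ}}X)\cong H^{i+c-r}(\DD_{B_\la}X).
\]
Since $c-r$ is odd, the alternating sum of the composition factors of $\DD_{\hA}X$ is $-[X]$. So $[X]=-[X]$ in the free abelian group $K_0(\cH(\hA))$.
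\end{proof}

Put $\epsilon_J=\sum_{w\in W_J}\sgn(w)w$. By \eqref{fiber}, the generic fiber of $\theta\otimes\hA$ corresponds under (B1) to $\theta M_J(y)$. Identify $[M(y+\nu)]$ with $[M(\la+\nu)]$. This respects the action of $W_J$, which fixes $y-\la$. By \eqref{char} and (B3), the class of $\theta M_J(y)$ is then $\epsilon_J[\theta M(\la)]$.

The kernel of the map from $K_0(\cH(\hA))$ to the Grothendieck group of the generic fiber is spanned by simple objects. So by Lemma \ref{zero}, for any rational combination $\theta$ of projectives,
\begin{equation}\label{crit}
[\theta\otimes\hA]=0\quad\Longleftrightarrow\quad\epsilon_J[\theta M(\la)]=0 .
\end{equation}

\subsection{Two adjacent weights}
Let $w^0$ be the longest element of $W^0$.

\begin{Lemma}\label{comb}
There are $\kappa_0\in W_\la\mu$ and $\al\in\Phi_J^+$ with the following properties. The weight $\kappa_0$ is dominant for $\Phi_J$ and antidominant for $\Phi^0$. For $\kappa_1=s_\al\kappa_0$, the module $L(\kappa_1)$ is a subquotient of $V\otimes L(\kappa_0)$ for some $V$.
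\end{Lemma}

\begin{proof}
Put $J_0=J\cap\Pi_\la$ and $\Psi=\Phi_J^+\setminus\Phi_{J_0}$. The set $\Psi$ is nonempty, contains no root of $\Pi_\la$, and is stable under $W_{J_0}$ and $W^0$. Choose $x\in W_\la$ of minimal length such that $\al=x\al_t\in\Psi$ for some simple root $\al_t\in\Pi_\la$. Then $x\neq e$.

We claim that $x^{-1}\gamma>0$ for every positive root $\gamma$ of $\Phi_J$ or $\Phi^0$. If this failed for $\gamma\in\Psi$, then a proper prefix of $x$ would send a simple root to $\gamma$. If it failed for another $\gamma$, then $s_\gamma x$ would be shorter than $x$ and would send $\al_t$ into $\Psi$. Both contradict minimality. So $\kappa_0=w^0x\mu$ has the required dominance properties, and $\kappa_1=w^0xt\mu$.

Choose $s\in\Pi_\la$ with $xs<x$. By minimality, $s$ and $t$ do not commute. We also have $xts>xt$. Otherwise $xt$ would be the longest element of its coset modulo $\langle s,t\rangle$, and the shortest element of that coset would send a simple root to $\al$.

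Thus $x\al_s<0$ and $xt\al_s>0$. Neither root is orthogonal to $\al$, so neither lies in $\Phi^0$, and $w^0$ preserves their signs. Therefore $u=w^0x$ satisfies $us<u<ut<uts$. Now apply (O3) in $\cO_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (B2), there is an indecomposable projective $\theta_0$ with $\theta_0M(\la)=P(\kappa_0)$. Its Verma factors $M(\kappa)$ all have $\kappa\ge\kappa_0$, and $w\kappa_0<\kappa_0$ for $e\ne w\in W_J$. So $[M(\kappa_0)]$ has coefficient $1$ in $\epsilon_J[P(\kappa_0)]$. Hence $\theta_0\otimes\hA\neq0$, and its simple quotient $\sL L(\kappa_0)$ lies in $\cH(\hA)$. By Lemma \ref{comb}, so does $X=\sL L(\kappa_1)$.

By (B3), there is a rational combination $\theta$ of projectives such that
\[
[\theta M(\la)]=\sum_{u\in W^0}\big([M(u\kappa_0)]+[M(u\kappa_1)]\big).
\]
This class is fixed by $s_\al$, so it is killed by $\epsilon_J$. By \eqref{crit}, $[\theta\otimes\hA]=0$.

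Now pair this class with $X$, extending $\dim\Hom(-,X)$ linearly. For a projective $\theta'$ we have
\[
\Hom(\theta'\otimes\hA,X)=\Hom(\theta'M(\la),L(\kappa_1)).
\]
By BGG reciprocity, the pairing is the sum of the coefficients of the $[M(u\kappa_0)]$ and $[M(u\kappa_1)]$ in $[L(\kappa_1)]$. Both $\kappa_0$ and $\kappa_1$ are regular and antidominant for $\Phi^0$, and $\kappa_0>\kappa_1$. So every one of these weights other than $\kappa_1$ is strictly larger than $\kappa_1$, and the pairing equals $1$. This contradicts $[\theta\otimes\hA]=0$.

Hence (c) holds, and Proposition \ref{smooth} gives (a).
\end{proof}

\section{Consequences and examples}\label{s:ex}

\begin{Corollary}\label{central}
Let $\p$ be a prime ideal of $Z$. The following are equivalent: $U/U\p$ has finite global dimension; $U/U\p$ is regular; the subscheme of $\h^*$ defined by $\p$ is smooth.
\end{Corollary}

\begin{proof}
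The algebra $U/U\p$ is free over $Z/\p$, and its geometric generic fiber is a domain $B_y$. Each of the three conditions forces the subscheme to be reduced, and hence $y$ to be regular. Then $U\p=I(Y,\emptyset)$, for which (b) and (c) are vacuous.
\end{proof}

For example, let $z$ be the Casimir element, normalized so that $z(\la)=(\la,\la)$. Then $U/(z-a)$ has finite global dimension exactly when $a\ne0$.

\begin{Corollary}
Let $I$ be a prime ideal such that the components of $X_I$ are affine subspaces. Then $U/I$ has finite global dimension if and only if it is regular. If $\g$ is simple, this happens exactly when $I=0$ or $I$ is the preimage of some $I_J(\la)$.
\end{Corollary}

\begin{proof}
Suppose that $\gld U/I<\infty$, so that $I=I(Y,J)$ with $Y$ an affine subspace. If $\beta^\vee$ is not constant on $Y$, then it vanishes somewhere on $Y$. By Lemma \ref{orth}, $\beta\perp J$ and $s_\beta Y=Y$. The first statement gives (c), so Theorem \ref{second} applies. The second shows that every root is either parallel or orthogonal to $Y$. For simple $\g$, it follows that $Y$ is a point or all of $\h^*$.
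\end{proof}

Condition (c) is also automatic if $\g$ is simply-laced and $\al^\vee=1$ on $Y$ for all $\al\in J$. In that case the values of $\beta^\vee$ and $s_\al\beta^\vee$ differ by at most $1$ for $\beta\neq\pm\al$. This gives regular factors in which both $J$ and the center are nontrivial.

\begin{Example}
Let $\g=\mathfrak{sl}_4$, let $\al$ be a simple root, and fix an integer $m\geq1$. On the plane $E=\{\al^\vee=m\}$ consider the function
\[
f=\prod_{\gamma\neq\pm\al}(\gamma^\vee-m),
\]
where $\gamma$ runs over roots. Let $Y$ be a component of a general fiber of $f$, and put $J=\{\al\}$. The fiber is smooth, contains no line, and is preserved by the stabilizer of $\al$. It is disjoint from its translates by the other elements of $W$. So $\Phi_Y=\{\pm\al\}$, and (a) and (b) hold.

For $m=1$, the algebra $U/I(Y,J)$ is regular. For $m=2$, choose a root $\beta$ with $\langle\beta,\al^\vee\rangle=1$. The function $f$ is not constant on the line $\beta^\vee=1$ in $E$, so some component $Y$ meets this line. At such a point $s_\al\beta^\vee=-1$. Thus (c) fails, and $U/I(Y,J)$ is not regular.
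\end{Example}

\end{document}
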